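\documentclass[10pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bVar}{\mathbf{Var}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\fR}{\mathfrak R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle_{L^2}}
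\renewcommand{\d}{\mathrm d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}

\title[Bipartite spin glasses with one Ising layer]{A short proof of the free energy formula for bipartite spin glasses with one Ising layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Mourrat recently identified the limit of the enriched free energy of a bipartite spin glass with Ising spins in one layer and bounded spins in the other, and showed that it solves a Hamilton--Jacobi equation. We give a short proof of their theorem. Both bounds on the free energy come from adding Ising spins one at a time. The errors are controlled by a concentration estimate for the overlap, which we derive by Gaussian integration by parts in a finite recursion. The proof uses no ultrametricity, synchronization, stochastic calculus or concentration of measure, and it yields a polynomial rate of convergence. The equation is then checked directly on the space of paths.
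\end{abstract}

\maketitle

\section{Introduction}

\subsection{The bipartite model and the main result}

Let $\mu:=\frac12(\delta_{-1}+\delta_1)$, let $\nu$ be a probability measure on $[-1,1]$, and let $(M_N)$ be positive integers with $M_N/N\to\lambda\in(0,\infty)$. We write $\cQ$ for the set of right-continuous increasing paths $h:[0,1)\to\R_+$, where ``increasing'' is always meant in the wide sense. We set $h(1):=\lim_{s\uparrow1}h(s)$, $\cQ_r:=\cQ\cap L^r$, and
\[
K:=\{p\in\cQ:p\le1\}.
\]
By Helly's theorem, $K$ is compact in $L^2$.

Let $\fR$ be the Poisson--Dirichlet cascade whose overlap $\alpha\wedge\alpha'$ is uniform on $[0,1]$; see~\cite[Section~4]{CM25}. Let $t\ge0$ and $q=(q_1,q_2)\in\cQ_\infty^2$. Given $\fR$, consider the centered Gaussian process $\mathcal G$ on $\{-1,1\}^N\times[-1,1]^{M_N}\times\operatorname{supp}\fR$ with covariance
\[
2\Big(\frac tN(\sigma\cdot\sigma')(v\cdot v')+q_1(\alpha\wedge\alpha')\,\sigma\cdot\sigma'+q_2(\alpha\wedge\alpha')\,v\cdot v'\Big).
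\]
The enriched free energy is
\[
\overline F_N(t,q):=-\frac1N\E\log\iiint e^{\mathcal G(\sigma,v,\alpha)-Nq_1(1)-(t+q_2(1))|v|^2}\,\d\mu^{\otimes N}(\sigma)\,\d\nu^{\otimes M_N}(v)\,\d\fR(\alpha).
\]
At $q=0$, integrating out $v$ turns it into the free energy of an Ising perceptron. For a probability measure $\rho$ on $[-1,1]$ and $h\in\cQ_\infty$, we also set
\[
\psi_\rho(h):=-\E\log\iint e^{\sqrt2\,w^h(\alpha)x-h(1)x^2}\,\d\rho(x)\,\d\fR(\alpha),
\]
where $w^h$ is centered Gaussian with covariance $h(\alpha\wedge\alpha')$ given $\fR$. For the $L^1$ norm, $\psi_\rho$ is $1$-Lipschitz, and $\overline F_N$ is $1$-Lipschitz in $q_1$ and $(M_N/N)$-Lipschitz in $q_2$; see~\cite[Proposition~5.1]{CM25}. These functions are defined on unbounded paths by continuity. Finally, let
\[
\psi_\mu^*(p):=\sup_{h\in\cQ_\infty}\{\ip ph-\psi_\mu(h)\}
\]
and
\begin{equation}\label{e.f}
f(t,q):=\sup_{p\in\cQ_\infty}\big\{\ip p{q_1}+\lambda\psi_\nu(q_2+tp)-\psi_\mu^*(p)\big\}.
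\end{equation}
Our purpose is to give a short proof of the following result of Chen and Mourrat.

\begin{theorem}[{\cite[Theorem~1.4]{CM26}}]\label{t.main}
For every $t\ge0$ and $q\in\cQ_2^2$, we have $\lim_{N\to\infty}\overline F_N(t,q)=f(t,q)$. Moreover, $f$ is the unique Lipschitz viscosity solution of
\begin{equation}\label{e.hj}
\partial_tf-\ip{\partial_{q_1}f}{\partial_{q_2}f}=0\quad\text{on }(0,\infty)\times\cQ_2^2,\qquad f(0,q)=\psi_\mu(q_1)+\lambda\psi_\nu(q_2).
\end{equation}
\end{theorem}

The notion of solution is that of~\cite[Definition~4.1]{CM26}, and is recalled in Section~\ref{s.hj}. For bounded $q$, the proof also gives
\begin{equation}\label{e.rate}
|\overline F_N(t,q)-f(t,q)|\le C\big(N^{-1/28}+|M_N/N-\lambda|\big),
\end{equation}
with $C$ depending only on $t$, $\lambda$ and $|q|_{L^\infty}$. The finite-dimensional formula of~\cite[Theorem~1.1]{CM26} follows along the way; see Proposition~\ref{p.finite}.

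\subsection{Earlier work}

The proof in~\cite{CM26} draws on two long arguments. The lower bound is the Hamilton--Jacobi bound of~\cite{M21}. The upper bound adapts the critical-point bound of~\cite{CIM}, which builds on the cavity computations of~\cite{CM25}. Both rest on Panchenko's ultrametricity theorem and synchronization mechanism~\cite{P13,P15}. The two bounds are matched through the convexity of $\psi_\mu$, discovered in~\cite{CIM,Ho1}, and through a representation of the solution of~\eqref{e.hj} obtained from finite-dimensional approximations.

Formulas for Ising perceptrons with more general activation functions appear in~\cite{FS,OAI}. We do not treat these models, and we have not compared our argument with those two papers in detail.

It is already known that ultrametricity can be avoided. Following an argument of Aronow and Lopatto (see also their quantitative Parisi formulas~\cite{AL}), the papers~\cite{Ho2,BM,CHI} control overlaps conditionally on the depth in the cascade. These are the closest precedents for Section~\ref{s.conc}. They work with a continuous-time diffusion, conditional log-concavity, and permutation symmetry at a constrained magnetization or empirical measure. In this way, \cite{CHI} expresses the limit free energy of general vector models as a minimum over a family of solutions of Hamilton--Jacobi equations. Our estimate is weaker than theirs, since it only holds on average over a small shift of the path. In exchange, it needs no constraint, symmetry or diffusion, and its proof takes about a page.

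Several other ideas below are borrowed. Averaging over a parameter to make an energy concentrate, and then integrating by parts, is the method of Ghirlanda and Guerra~\cite{GG}. Step~3 in Section~\ref{s.conc} is a discrete relative of the covariance bounds in~\cite{Ho2} and in stochastic localization~\cite{E}. The use of Gr\"onwall's inequality in Lemma~\ref{l.compare} comes from Talagrand's cavity method~\cite[Chapter~1]{T}. The upper bound follows the scheme of Aizenman, Sims and Starr~\cite{ASS}. There, as in~\cite{CM25,CIM,CM26}, symmetry between sites gives a critical relation, which convexity turns into the desired inequality.

\subsection{Outline of the proof and organization of the paper}

Heuristically, one more Ising spin raises the total free energy by $\psi_\mu(q_1+tr)$, where the path $r$ describes the overlap of the second layer and is thus a derivative with respect to $q_2$. If time is measured by the number of Ising spins, we therefore see a Hamilton--Jacobi equation in $q_2$ with the \emph{convex} nonlinearity $r\mapsto\psi_\mu(q_1+tr)$, and~\eqref{e.f} is its Hopf--Lax formula. This suggests proving the lower bound by following a straight line in $q_2$ while the Ising spins are added. Each step then needs only the definition of $\psi_\mu^*$, and no viscosity solution is involved.

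Section~\ref{s.models} sets up cascades with $k$ levels. Section~\ref{s.conc} shows that an overlap is typically within $O(k^{-1/4})$ of its conditional mean. Section~\ref{s.convex} proves the convexity of $\psi_\mu$, and Section~\ref{s.limit} proves the two bounds. In Section~\ref{s.hj}, one exact inequality for $f$ yields the supersolution property.

Apart from the Lipschitz continuity used above to define $\overline F_N$ and $\psi_\rho$, we import only the standard facts on cascades (C1)--(C3) in Section~\ref{s.models}, and the general facts on the equation (V1)--(V2) in Section~\ref{s.hj}.

\section{Cascades with finitely many levels}\label{s.models}

We fix an integer $k\ge3$, and set $s_j:=j/k$ and $\chi:=\one_{[s_1,1)}$. Let $\cS_k$ be the set of paths in $\cQ$ that vanish on $[0,s_1)$ and are constant on each $[s_j,s_{j+1})$. For $h\in\cQ_\infty$, let $h^{(k)}\in\cS_k$ agree with $h$ at $s_1,\dots,s_{k-1}$. Then $h^{(k)}\le h$ and $|h-h^{(k)}|_{L^1}\le h(1)/k$.

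\subsection{Models and the tilted measure}

A \textbf{model} consists of a probability measure $P$ on a compact set $\Sigma$, and of continuous maps $\varphi_1,\dots,\varphi_{k-1}$ from $\Sigma$ into Euclidean spaces. With independent standard Gaussian vectors $Z_1,\dots,Z_{k-1}$, its Hamiltonian and its \textbf{kernel} are
\[
H:=\sum_{j=1}^{k-1}\big(\sqrt2\,Z_j\cdot\varphi_j(x)-|\varphi_j(x)|^2\big),\qquad \sC(x,x',s):=\sum_{j:\,s_j\le s}\varphi_j(x)\cdot\varphi_j(x').
\]
Nonnegative combinations of kernels are kernels. So is $h(s)\,y(x)\cdot y(x')$, for $h\in\cS_k$ and continuous $y:\Sigma\to\R^n$.

Let $(\fR_\alpha)_{\alpha\in\N^{k-1}}$ be the cascade weights with parameters $s_1,\dots,s_{k-1}$. Attach an independent copy of $Z_j$ to each vertex of depth $j$, and let $H(x,\alpha)$ be $H$ evaluated along the branch leading to~$\alpha$. We write $\alpha\wedge\alpha'=s_j$ when the last common ancestor of $\alpha$ and $\alpha'$ has depth $j\in\{0,\dots,k-1\}$. The free energy of the model is
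\[
\Phi:=-\E\log\sum_\alpha\fR_\alpha\int e^{H(x,\alpha)}\,\d P(x).
\]
We denote by $\la\cdot\ra$ the Gibbs average over independent replicas $(x,\alpha),(x',\alpha'),\dots$. Inside this average, paths and kernels are evaluated at $s=\alpha\wedge\alpha'$. Both $\Phi$ and $\E\la\cdot\ra$ depend only on $P$ and $\sC$.

Regard $Z_k:=x$ as one more independent variable, with law $P$, and define
\begin{equation}\label{e.recursion}
X_k:=H,\qquad X_{j-1}:=\frac1{s_j}\log\E_{Z_j}e^{s_jX_j}\quad(1\le j\le k).
\end{equation}
The \textbf{tilted measure} $\bP$ is the law of $(Z_1,\dots,Z_k)$ reweighted by $\exp\sum_{j=1}^ks_j(X_j-X_{j-1})$. We write $\bE$ for its expectation, and $\bE_j$ for its conditional expectation given $\cF_j:=\sigma(Z_1,\dots,Z_j)$. Note that $\cF_0$ is trivial, because a model has no disorder at the root of the tree. We use the following facts; see~\cite[Sections~14.2--14.3]{T} for the first two and~\cite[Section~4]{CM25} for the third.
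\begin{itemize}
\item[(C1)] We have $\Phi=-X_0$.
\item[(C2)] For bounded measurable $g$ and $0\le i<k$, we have $\E\la g(x,x')\one_{\{\alpha\wedge\alpha'=s_i\}}\ra=\frac1k\bE g(x,x')$. On the right side, $x'$ is a conditionally independent copy of $x$ given $\cF_i$.
\item[(C3)] For paths in $\cS_k$, the cascade $\fR$ may be replaced by $(\fR_\alpha)$ in the definitions of $\overline F_N$ and~$\psi_\rho$.
\end{itemize}
In particular, $\alpha\wedge\alpha'$ is uniform on $\{s_0,\dots,s_{k-1}\}$ under $\E\la\cdot\ra$. Given $\alpha\wedge\alpha'=s_i$, the mean of $y(x)\cdot y(x')$ is $\bE|\bE_iy|^2$, which is increasing in $i$.

The \textbf{product} $A\otimes B$ of two models has the product reference measure and the sum of the two kernels. For a product, the functions $X_j$ add up and $\bP$ is a product measure. Hence $\Phi(A\otimes B)=\Phi(A)+\Phi(B)$. By (C2), the law of $(x,x',\alpha\wedge\alpha')$ in one factor is not affected by the other factor.

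\subsection{Comparison of two models}

\begin{lemma}[Comparison]\label{l.compare}
Consider two models with the same reference measure and with kernels $\sC_0$ and $\sC_1$. Let $D:=\sC_1-\sC_0$, and let $\Phi_\theta$ and $\la\cdot\ra_\theta$ refer to the kernel $\sC_0+\theta D$. Then
\begin{equation}\label{e.interp}
\Phi_1-\Phi_0=\int_0^1\E\la D\ra_\theta\,\d\theta,
\end{equation}
and the integrand is continuous. If $|D|\le\Lambda$, and if $g$ is a function of two replicas with $|g|\le1$, then
\begin{equation}\label{e.stable}
|\Phi_1-\Phi_0|+\big|\E\la g\ra_1-\E\la g\ra_0\big|\le17e^{16\Lambda}\,\E\la|D|\ra_0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $D_{\ell\ell'}$ for $D$ evaluated at the replicas $\ell$ and $\ell'$. In the usual Gaussian integration by parts, the terms $-|\varphi_j|^2$ cancel all diagonal contributions. This gives~\eqref{e.interp} and
\[
\partial_\theta\E\la g_{12}\ra_\theta=2\,\E\la g_{12}(D_{12}-2D_{13}-2D_{23}+3D_{34})\ra_\theta
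\]
for every bounded $g$. With $g=|D|$, Gr\"onwall's inequality yields $\E\la|D|\ra_\theta\le e^{16\Lambda}\E\la|D|\ra_0$. For $|g|\le1$, the derivative above is at most $16\,\E\la|D|\ra_\theta$ in absolute value, and~\eqref{e.stable} follows.
\end{proof}

For $h\in\cS_k$, let $S_\rho(h)$ be the one-spin model with measure $\rho$ and kernel $h(s)xx'$. Its free energy is $\psi_\rho(h)$. Let $\nabla\psi_\rho(h)\in K$ be the path equal to $\bE(\bE_ix)^2$ on $[s_i,s_{i+1})$. By~\eqref{e.interp} and (C2),
\begin{equation}\label{e.gradient}
\psi_\rho(h')-\psi_\rho(h)=\int_0^1\ip{\nabla\psi_\rho(h+\theta(h'-h))}{h'-h}\,\d\theta\qquad(h,h'\in\cS_k).
\end{equation}
Since $\psi_\rho(0)=0$, we get $\psi_{\delta_1}(h)=\int_0^1h$. For $a,b\in L^2$, we write $a\preceq b$ if $\ip{b-a}e\ge0$ for every $e\in\cQ_2$. By~\eqref{e.gradient} and density, $\psi_\rho(h')-\psi_\rho(h)\le\sup_{p\in K}\ip p{h'-h}$ for all $h,h'\in\cQ_2$. Thus $\psi_\rho$ is increasing for $\preceq$.

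\subsection{Integration by parts under the tilted measure}

Let $\partial$ be the derivative with respect to a parameter of $H$. Differentiating~\eqref{e.recursion} gives
\[
\partial X_{j-1}=\bE_{j-1}\partial X_j,\qquad \partial^2X_{j-1}=\bE_{j-1}\partial^2X_j+s_j\bE_{j-1}(\partial X_j-\partial X_{j-1})^2.
\]
Martingale increments are orthogonal and $s_j\ge1/k$, so
\begin{equation}\label{e.derivatives}
\partial X_i=\bE_i\,\partial H,\qquad\partial^2X_0\ge\bE\,\partial^2H+\frac1k\bVar(\partial H).
\end{equation}
The first identity also applies to derivatives with respect to $Z_j$ when $j\le i$.

Suppose now that the kernel has the form $\sC+h(s)\,y\cdot y'$, where $y=y(x)$, $y'=y(x')$, and $h\in\cS_k$ has increments $b_j:=h(s_j)-h(s_{j-1})>0$. We realize the second term by adding $\sum_j(a_jz_j\cdot y-b_j|y|^2)$ to the Hamiltonian, where $a_j:=\sqrt{2b_j}$ and $z_j$ is a separate block of coordinates of $Z_j$. We set
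\[
m_i:=\bE_iy,\qquad G_j:=\partial_{b_j}H=a_j^{-1}z_j\cdot y-|y|^2.
\]

\begin{lemma}[Integration by parts]\label{l.ibp}
Let $1\le j<k$. If the vector $V$ is affine in $z_j$, with coefficients that are bounded functions of $(x,Z_1,\dots,Z_{j-1})$, then
\begin{equation}\label{e.ibp}
\bE_{j-1}[z_j\cdot V]=\bE_{j-1}[\operatorname{div}_{z_j}V]+a_j\,\bE_{j-1}\Big[V\cdot\Big(y-\frac1k\sum_{i=j}^{k-1}m_i\Big)\Big].
\end{equation}
In particular, for every bounded function $W$ of $(x,Z_1,\dots,Z_{j-1})$, and every $l<j$,
\begin{equation}\label{e.G}
\bE[WG_j]=-\frac1k\sum_{i=j}^{k-1}\bE[W\,y\cdot m_i]\qquad\text{and}\qquad\partial_{b_j}X_l=-\frac1k\sum_{i=j}^{k-1}\bE_l|m_i|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Given $\cF_{j-1}$, the logarithm of the density of $\bP$ is $\sum_{i=j}^ks_i(X_i-X_{i-1})$. We have $\nabla_{z_j}X_{j-1}=0$, and $\nabla_{z_j}X_i=a_jm_i$ for $i\ge j$. Summing by parts, the gradient of this logarithm in $z_j$ is $a_j(y-\frac1k\sum_{i=j}^{k-1}m_i)$, which proves~\eqref{e.ibp}. For~\eqref{e.G}, take $V=Wy$, and then $V=y$ together with~\eqref{e.derivatives}.
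\end{proof}

\section{Conditional concentration of the overlap}\label{s.conc}

Consider a model, a continuous map $y:\Sigma\to\R^n$, and a number $N>0$. The associated \textbf{overlap} is $R:=\chi(\alpha\wedge\alpha')\,y\cdot y'/N$. Its \textbf{mean path} is the path $r\in\cS_k$ such that $r(\alpha\wedge\alpha')$ is the conditional mean of $R$ given $\alpha\wedge\alpha'$ under $\E\la\cdot\ra$.

Let $u\in\cS_k$ be a random path whose increments $b_1,\dots,b_{k-1}$ are independent and uniform on $[k^{-2},2k^{-2}]$. Note that $u\le2/k$. We write $\E_u$ for the average over $u$.

\begin{proposition}[Concentration]\label{p.conc}
Let $\sC$ be any kernel, let $N\ge k^6$, and assume that $|y|^2\le N$. For the model with kernel $\sC+u(s)\,y\cdot y'$, we have
\[
\E_u\,\E\la|R-r|\ra\le10\,k^{-1/4}.
\]
\end{proposition}

\begin{proof}
We use the notation of Lemma~\ref{l.ibp} with $h=u$, and write $\|\cdot\|$ for the norm of $L^2(\bP)$. Set
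\[
Y_i:=\frac{y\cdot m_i}N,\qquad r_i:=\bE Y_i=\frac{\bE|m_i|^2}N,\qquad\delta_j^2:=\frac{\bE|m_j-m_{j-1}|^2}N=r_j-r_{j-1}.
\]
Then $\sum_j\delta_j^2\le1$, and $r(s_i)=r_i$ for $i\ge1$. In Steps~1 to~3, we fix $j\in\{1,\dots,k-1\}$.

\step{Step 1: $G_j$ concentrates.}
By~\eqref{e.G}, we have $\partial_{b_j}X_0=\bE G_j\in[-N,0]$. Since $\partial_{b_j}^2H=-(G_j+|y|^2)/a_j^2$ and $a_j^2\ge2k^{-2}$, the inequality in~\eqref{e.derivatives} gives
\[
k^{-1}\bVar(G_j)\le\partial_{b_j}^2X_0+k^2N/2 .
\]
The average of $\partial_{b_j}^2X_0$ over $b_j\in[k^{-2},2k^{-2}]$ is at most $k^2N$. Hence
\begin{equation}\label{e.varG}
\E_u\bVar(G_j)\le2k^3N.
\end{equation}

\step{Step 2: $Y_{j-1}$ is close to $r_{j-1}$.}
Let $W:=Y_{j-1}-r_{j-1}$, which is a centered function of $(x,Z_1,\dots,Z_{j-1})$. We subtract the first identity in~\eqref{e.G} for $j$ from the same identity for $j+1$, with the convention $G_k:=0$. This gives $\bE[WY_j]=\frac kN\bE[W(G_{j+1}-G_j)]$, and therefore
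\[
\|W\|^2=\bE[W(Y_{j-1}-Y_j)]+\frac kN\bE[W(G_{j+1}-G_j)].
\]
We have $\|Y_j-Y_{j-1}\|\le\delta_j$. By the Cauchy--Schwarz inequality,~\eqref{e.varG}, and $N\ge k^6$,
\begin{equation}\label{e.step2}
\E_u\|Y_{j-1}-r_{j-1}\|\le\E_u\delta_j+\frac{2k}N\sqrt{2k^3N}\le\E_u\delta_j+3k^{-1/2}.
\end{equation}

\step{Step 3: The overlap is close to $Y_{j-1}$.}
Given $\cF_{j-1}$, let $y'$ be a copy of $y$ independent of $(Z_j,\dots,Z_k)$. By symmetry, $y\cdot y'/N-Y_{j-1}$ has the same law as
\[
T:=y'\cdot(y-m_{j-1})/N.
\]
For $i\ge j$, the conditional expectation of $T$ given $\cF_i$ and $y'$ is $T_i:=y'\cdot(m_i-m_{j-1})/N$. In particular, $\|T_i\|\le\|T\|$ and $\|T_j\|\le\delta_j$.

We apply~\eqref{e.ibp} twice, with $y'$ frozen. First take $V=Ty'$. Since $\bE[T\,y'\cdot m_{j-1}]=0$, we get
\[
\bE[T_j\,z_j\cdot y']=\bE[T\,z_j\cdot y']=a_jN\Big(\|T\|^2-\frac1k\sum_{i=j}^{k-1}\|T_i\|^2\Big)\ge a_jNs_j\|T\|^2 .
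\]
Next, the choice $V=(z_j\cdot y')y'$ gives $\|z_j\cdot y'\|^2\le N+2a_jN\|z_j\cdot y'\|$. Hence $\|z_j\cdot y'\|\le\sqrt N+2a_jN\le3a_jN$. Combining the two estimates yields
\begin{equation}\label{e.step3}
\|y\cdot y'/N-Y_{j-1}\|^2=\|T\|^2\le3\delta_j/s_j.
\end{equation}

\step{Step 4: Conclusion.}
We split $\E\la|R-r|\ra$ according to the value $s_i$ of $\alpha\wedge\alpha'$, and use (C2). The level $i=0$ contributes nothing, and the level $i=k-1$ contributes at most $2/k$. For the other levels, we use~\eqref{e.step2} and~\eqref{e.step3} with $j=i+1$. Thus
\[
\E_u\E\la|R-r|\ra\le\frac2k+3k^{-1/2}+\E_u\,\frac1k\sum_{j=1}^{k-1}\Big(\delta_j+\sqrt{3\delta_j/s_j}\Big).
\]
We have $\frac1k\sum_j\delta_j\le k^{-1/2}$, and by H\"older's inequality,
\[
\frac1k\sum_j\sqrt{3\delta_j/s_j}\le\sqrt3\Big(\frac1k\sum_j\delta_j^2\Big)^{1/4}\Big(\int_0^1s^{-2/3}\,\d s\Big)^{3/4}\le4k^{-1/4}.\qedhere
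\]
\end{proof}

\section{Convexity for one Ising spin}\label{s.convex}

The convexity of $\psi_\mu$ is due to~\cite{CIM,Ho1}. We include a proof, by diagonal dominance of the Hessian, to keep the paper self-contained, and we claim no novelty for it. Monotonicity arguments of this type go back to~\cite{P05}.

\begin{proposition}[Convexity and duality]\label{p.convex}
The function $\psi_\mu$ is convex, and $\psi_\mu^*=+\infty$ on $\cQ_\infty\setminus K$. For every $h\in\cQ_2$,
\begin{equation}\label{e.dual}
\psi_\mu(h)=\max_{p\in K}\{\ip ph-\psi_\mu^*(p)\}.
\end{equation}
If $h\in\cS_k$, then the maximum is attained at $p=\nabla\psi_\mu(h)$.
\end{proposition}

\begin{proof}
\step{Step 1: A monotone Markov chain.}
Let $h\in\cS_k$ have values $h_j:=h(s_j)$ with $0<h_1<\dots<h_{k-1}$. We use the notation of Lemma~\ref{l.ibp} for the model $S_\mu(h)$, with $y=x$. For $j<k$, we have $X_j=\phi_j(\eta_j)$, where $\eta_j:=\sum_{i\le j}a_iz_i$ and
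\[
\phi_{k-1}=\log\cosh-h_{k-1},\qquad\phi_{j-1}(\eta)=s_j^{-1}\log\E\exp\big(s_j\phi_j(\eta+a_jz_j)\big).
\]
Each $\phi_j$ is smooth and even, and it is convex by H\"older's inequality. Moreover, $m_j=\phi_j'(\eta_j)$. Let $\cM$ be the set of even functions that are increasing on $\R_+$. Then $(\phi_j')^2\in\cM$.

Under $\bP$, the sequence $(\eta_j)$ is a Markov chain. Let $\sT_j$ be its transition operator from time $j-1$ to time $j$. For even $g$, the number $\sT_jg(\eta)$ is the mean of $g$ under the probability measure on $\R_+$ with density proportional to
\[
\zeta\mapsto\exp\big(s_j\phi_j(\zeta)-\zeta^2/(2a_j^2)\big)\cosh(\eta\zeta/a_j^2).
\]
By Chebyshev's association inequality, multiplying a density by an increasing function and renormalizing raises the mean of every increasing function. Hence, for bounded $g\in\cM$:
\begin{itemize}
\item[(a)] $\sT_jg\in\cM$, since $\cosh(c'\zeta)/\cosh(c\zeta)$ is increasing in $\zeta\ge0$ when $0\le c\le c'$;
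\item[(b)] $\sT_jg$ increases when an element of $\cM$ is added to $\phi_j$;
\item[(c)] $\sT_1g(0)$ increases with $a_1$, when $\phi_1$ is fixed up to an additive constant.
\end{itemize}

\step{Step 2: The Hessian.}
We have $\partial_{h_j}=\partial_{b_j}-\partial_{b_{j+1}}$, the last term being absent when $j=k-1$. So~\eqref{e.G} gives
\[
-k\,\partial_{h_j}\phi_l=\sT_{l+1}\cdots\sT_j\big[(\phi_j')^2\big]\in\cM\quad(1\le l<j),\qquad k\,\partial_{h_i}\psi_\mu=\sT_1\cdots\sT_i\big[(\phi_i')^2\big](0).
\]
Let $i<j$. Decreasing $h_j$ leaves $a_1,\dots,a_i$ unchanged, and adds an element of $\cM$ to each of $\phi_1,\dots,\phi_i$. This increases $(\phi_i')^2$, and by (a) and (b), it increases $\partial_{h_i}\psi_\mu$. The Hessian $A$ of $\psi_\mu$ therefore has nonpositive off-diagonal entries.

Adding the same positive number to all the $h_j$ increases $a_1$, leaves the other $a_j$ unchanged, and shifts $\phi_1,\dots,\phi_{k-1}$ by a constant. By (a) and (c), this increases $\partial_{h_i}\psi_\mu$. The row sums of $A$ are therefore nonnegative. For every vector $c$, we obtain
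\[
\sum_{i,j}A_{ij}c_ic_j=\sum_i\Big(\sum_jA_{ij}\Big)c_i^2-\frac12\sum_{i\ne j}A_{ij}(c_i-c_j)^2\ge0 .
\]
By continuity, $\psi_\mu$ is convex on every $\cS_k$, and thus on $\cQ_1$.

\step{Step 3: Duality.}
If $p(s)>1$ for some $s$, then testing with $h=c\one_{[s,1)}$ and letting $c\to\infty$ shows that $\psi_\mu^*(p)=+\infty$.

Let $h\in\cS_k$ and $p:=\nabla\psi_\mu(h)$. This path does not change if we view $h$ as an element of $\cS_{lk}$, because the extra levels do not enter the Hamiltonian. By~\eqref{e.gradient} and convexity, we have $\psi_\mu(h')\ge\psi_\mu(h)+\ip p{h'-h}$ for every $h'\in\bigcup_l\cS_{lk}$. By density, this holds for every $h'\in\cQ_\infty$. Hence $\psi_\mu^*(p)=\ip ph-\psi_\mu(h)$, which proves~\eqref{e.dual} on $\cS_k$.

The maximum in~\eqref{e.dual} is attained for every $h\in\cQ_2$, since $K$ is compact and $\psi_\mu^*$ is lower semicontinuous. Both sides are $1$-Lipschitz in $L^1$, so the identity extends to $\cQ_2$.
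\end{proof}

It follows that the supremum in~\eqref{e.f} can be restricted to $K$, where it is attained, and that $f$ satisfies the initial condition in~\eqref{e.hj}. Moreover, $f$ is increasing for $\preceq$ in each path, and
\begin{equation}\label{e.flip}
|f(t,q)-f(t',q')|\le|q_1-q_1'|_{L^1}+\lambda|q_2-q_2'|_{L^1}+\lambda|t-t'|.
\end{equation}

\section{The limit free energy}\label{s.limit}

Since $\overline F_N$ and $f$ are Lipschitz in $L^1$, uniformly in $N$, the convergence in Theorem~\ref{t.main} follows from~\eqref{e.rate}. We fix $t\ge0$ and $q\in\cQ_\infty^2$, and we let $C$ denote constants that depend only on $t$, $\lambda$ and $|q|_{L^\infty}$.

For $\tau\ge0$ and $h=(h_1,h_2)\in\cS_k^2$, let $B(n,M,\tau,h)$ be the model with reference measure $\mu^{\otimes n}\otimes\nu^{\otimes M}$ and kernel
\[
\tau\chi(s)(\sigma\cdot\sigma')(v\cdot v')+h_1(s)\,\sigma\cdot\sigma'+h_2(s)\,v\cdot v'.
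\]
We write $\Phi(n,M,\tau,h)$ for its free energy. Applying~\eqref{e.interp} with a kernel that ignores one of the spins $v_j$, we see that
\begin{equation}\label{e.M}
|\Phi(n,M+1,\tau,h)-\Phi(n,M,\tau,h)|\le\tau n+|h_2|_{L^1}.
\end{equation}
We also have
\begin{equation}\label{e.root}
|N\overline F_N(t,h)-\Phi(N,M_N,t/N,h)|\le tM_N/k .
\end{equation}
Indeed, by (C3), the first term is the free energy obtained by replacing $\chi$ with $1$. The interpolation formula~\eqref{e.interp} still applies, and the two kernels differ by at most $tM_N\one_{\{\alpha\wedge\alpha'=0\}}$. Along the interpolation, we can condition on the disorder at the root and absorb it into the reference measure. Then (C2) shows that the event $\{\alpha\wedge\alpha'=0\}$ has probability $1/k$.

Let $u=(u_1,u_2)$ be two independent copies of the random path of Section~\ref{s.conc}, and set $\tilde q_i:=q_i^{(k)}+u_i$. Then $|\tilde q_i-q_i|_{L^1}\le C/k$. We define
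\[
\Psi_N:=\frac1N\,\E_u\Phi(N,\lceil\lambda N\rceil,t/N,\tilde q).
\]
By~\eqref{e.M} and~\eqref{e.root}, we have $|\overline F_N(t,q)-\Psi_N|\le C(k^{-1}+N^{-1}+|M_N/N-\lambda|)$. The estimate~\eqref{e.rate} thus follows from the next two propositions, with $k=\lfloor N^{1/7}\rfloor$.

\begin{proposition}[Lower bound]\label{p.lower}
If $N\ge k^7$, then $\Psi_N\ge f(t,q)-Ck^{-1/4}$.
\end{proposition}

\begin{proof}
Let $p\in K$ attain the supremum in~\eqref{e.f}, and let $M:=\lceil\lambda N\rceil$. For $0\le n\le N$, set
\[
A_n:=B\big(n,\,M,\,t/N,\,(\tilde q_1,\ \tilde q_2+t(1-n/N)p^{(k)})\big).
\]
Fix $n<N$. In the model $A_n$, let $R:=\chi\,v\cdot v'/N$, let $r$ be its mean path, and let $\Delta_n:=\E\la|R-r|\ra$. We apply Proposition~\ref{p.conc} with $y=v$, with the path $u_2$, and with $\max(M,N)$ in place of $N$. This gives $\E_u\Delta_n\le Ck^{-1/4}$.

We compare the models
\[
A_n\otimes S_\mu(\tilde q_1+tr)\qquad\text{and}\qquad A_{n+1}\otimes S_{\delta_1}(t\,p^{(k)}r).
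\]
They have the same reference measure once the constant spin is ignored. Denoting the last Ising spin by $\eps$, the second kernel minus the first is
\[
D=t\eps\eps'R-tp^{(k)}R+tp^{(k)}r-t\eps\eps'r=t\,(\eps\eps'-p^{(k)})(R-r).
\]
Thus $|D|\le C$ and $\E\la|D|\ra_0\le C\Delta_n$. Lemma~\ref{l.compare} gives
\[
\Phi(A_{n+1})-\Phi(A_n)\ge\psi_\mu(\tilde q_1+tr)-t\ip{p^{(k)}}r-C\Delta_n\ge\ip p{\tilde q_1}-\psi_\mu^*(p)-C\Delta_n,
\]
where we used $p^{(k)}\le p$ and the definition of $\psi_\mu^*$. We sum over $n$ and average over $u$. Since $\Phi(A_0)=M\psi_\nu(\tilde q_2+tp^{(k)})$ and $\E_u\Phi(A_N)=N\Psi_N$, the result follows.
\end{proof}

\begin{proposition}[Upper bound]\label{p.upper}
If $N\ge k^7$, then $\Psi_N\le f(t,q)+Ck^{-1/4}$.
\end{proposition}

\begin{proof}
Let $d_1,d_2,\dots$ be i.i.d.\ random variables with values in $\{\lfloor\lambda\rfloor,\lfloor\lambda\rfloor+1\}$ and mean $\lambda$, independent of $u$. Set $L_n:=d_1+\dots+d_n$ and $B_n:=B(n,L_n,t/n,\tilde q)$. Steps~1 and~2 are conditional on $u$ and on these variables.

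\step{Step 1: One increment.}
Fix $n\ge k^6$ and write $d:=d_{n+1}$. In the model $B_n$, let $R_1:=\chi\,\sigma\cdot\sigma'/n$ and $R_2:=\chi\,v\cdot v'/n$, and let $p_1,p_2$ be their mean paths. Set
\[
\Delta_n:=\E\la|R_1-p_1|+|R_2-p_2|\ra+1/n .
\]
Since $L_n\le(\lambda+1)n$, Proposition~\ref{p.conc} applied to each layer gives $\E_u\Delta_n\le Ck^{-1/4}$. With $h:=\tilde q_1+tp_2$, we compare the models
\[
B_n\otimes S_\mu(h)\otimes S_\nu(\tilde q_2+tp_1)^{\otimes d}\qquad\text{and}\qquad B_{n+1}\otimes S_{\delta_1}(t\,p_1p_2),
\]
which we index by $0$ and $1$. Denote the new spins by $\eps\in\{-1,1\}$ and $w\in[-1,1]^d$. The interaction term in the kernel of $B_{n+1}$ is
\[
\frac t{n+1}(nR_1+\chi\eps\eps')(nR_2+\chi\,w\cdot w')=t\big((n-1)R_1R_2+\eps\eps'R_2+w\cdot w'R_1\big)+O(1/n),
\]
while that of $B_n$ is $tnR_1R_2$. The difference of the two kernels is therefore
\[
D=t\eps\eps'(R_2-p_2)+t\,w\cdot w'(R_1-p_1)-t(R_1R_2-p_1p_2)+O(1/n).
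\]
Thus $|D|\le C$ and $\E\la|D|\ra_0\le C\Delta_n$. Lemma~\ref{l.compare} gives
\begin{equation}\label{e.increment}
\Phi(B_{n+1})-\Phi(B_n)\le\psi_\mu(h)+d\,\psi_\nu(\tilde q_2+tp_1)-t\ip{p_1}{p_2}+C\Delta_n .
\end{equation}

\step{Step 2: Symmetry between sites.}
Let $p:=\nabla\psi_\mu(h)$. Like $p_1$, this path vanishes on $[0,s_1)$, because $\mu$ is symmetric. Consider
\[
g:=\tfrac12\operatorname{sgn}(p-p_1)\,\big(\eps\eps'-\sigma\cdot\sigma'/n\big).
\]
In the model $1$, the $n+1$ Ising spins are exchangeable, so $\E\la g\ra_1=0$. In the model $0$, which is a product, we have $\E\la g\ra_0=\frac12|p-p_1|_{L^1}$. By~\eqref{e.stable}, it follows that $|p-p_1|_{L^1}\le C\Delta_n$.

We may therefore replace $p_1$ by $p$ in~\eqref{e.increment}. By Proposition~\ref{p.convex}, we have $\psi_\mu(h)=\ip p{\tilde q_1+tp_2}-\psi_\mu^*(p)$. Hence
\[
\Phi(B_{n+1})-\Phi(B_n)\le\ip p{\tilde q_1}+d\,\psi_\nu(\tilde q_2+tp)-\psi_\mu^*(p)+C\Delta_n .
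\]

\step{Step 3: Conclusion.}
The path $p$ is a function of $(u,L_n)$, so it is independent of $d$. Averaging over $d$ thus bounds the last right side by $f(t,\tilde q)+C\Delta_n$. After averaging over $u$ and $L_n$ as well, each increment with $n\ge k^6$ is at most $f(t,q)+Ck^{-1/4}$. We sum over $k^6\le n<N$, and use that $|f(t,q)|\le C$ and, by~\eqref{e.interp}, that $|\Phi(B_{k^6})|\le Ck^6\le CN/k$. The mean of $\Phi(B_N)/N$ is therefore at most $f(t,q)+Ck^{-1/4}$. Since $\E|L_N-\lambda N|\le\sqrt N$, the bound~\eqref{e.M} shows that this mean is within $CN^{-1/2}$ of $\Psi_N$.
\end{proof}

\section{The Hamilton--Jacobi equation}\label{s.hj}

\subsection{Viscosity solutions}

Following~\cite{CX,CM26}, we fix a Lipschitz function $\bar\xi:\R_+^2\to\R$ that equals $(x,y)\mapsto xy$ on the ball of radius $\max(2,1+\lambda)$, and in particular on $[0,1]\times[0,\lambda]$. This function is required to be increasing in each coordinate, and so is $z\mapsto\bar\xi(z+c)-\bar\xi(z)$ for each $c\in\R_+^2$. Cutting $[0,y]$ into intervals of length at most $\lambda$, we deduce that
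\begin{equation}\label{e.xi}
\bar\xi(x,y)\ge xy\qquad(0\le x\le1,\ y\ge0).
\end{equation}
For $a,b\in L^2$, let
\[
\sH(a,b):=\inf\Big\{\int_0^1\bar\xi(a'(s),b'(s))\,\d s\ :\ a',b'\in\cQ_2,\ a'\succeq a,\ b'\succeq b\Big\}.
\]
This function is increasing for $\preceq$ in each argument.

Test functions are the smooth functions $\phi$ on $(0,\infty)\times\cQ_2^2$ in the sense of~\cite{CX}. We only use that they have a differential $(\tau,a,b)\in\R\times L^2\times L^2$ at every point. A continuous function $F$ is a \textbf{viscosity solution} of~\eqref{e.hj} if it has the prescribed initial condition, and if $\tau\le\sH(a,b)$ at each local maximum of $F-\phi$ and $\tau\ge\sH(a,b)$ at each local minimum. Local extrema are relative to $(0,\infty)\times\cQ_2^2$. We use two facts from~\cite[Lemma~4.6, Proposition~3.8 and Theorem~4.7]{CX}.
\begin{itemize}
\item[(V1)] If $a,b\in\cQ_2$, then $\sH(a,b)=\int_0^1\bar\xi(a(s),b(s))\,\d s$.
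\item[(V2)] There is at most one Lipschitz viscosity solution of~\eqref{e.hj}.
\end{itemize}

\subsection{Two inequalities}

The first inequality below is the observation behind the subsolution property in~\cite{CM26}. The second one replaces the regularization and the analysis of the set of maximizers carried out there.

\begin{lemma}\label{l.two}
Let $t>0$, $q\in\cQ_2^2$ and $\delta\in[0,t]$.
\begin{itemize}
\item[(i)] If $p$ attains the supremum in~\eqref{e.f}, then for every $e\in\cQ_2$,
\[
f(t-\delta,q_1+e,q_2+\delta p)\ge f(t,q)+\ip pe .
\]
\item[(ii)] If $r\in\cQ_2$, and if $p$ attains the maximum in~\eqref{e.dual} for $h=q_1+tr$, then
\[
f(t-\delta,q_1+\delta r,q_2+\delta p)\le f(t,q)+\delta\ip pr .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $f_p(t,q)$ for the expression between braces in~\eqref{e.f}. Part (i) holds with equality for $f_p$ in place of $f$, and $f\ge f_p$.

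For (ii), let $p'\in K$ satisfy $\psi_\mu^*(p')<\infty$, and set $p'':=p'+\frac\delta t(p-p')\in K$. Then $\delta p+(t-\delta)p'=tp''$, so the terms involving $\psi_\nu$ cancel in the difference below. By the convexity of $\psi_\mu^*$,
\begin{align*}
f_{p'}(t-\delta,q_1+\delta r,q_2+\delta p)-f_{p''}(t,q)&=\delta\ip{p'}r+\ip{p'-p''}{q_1}+\psi_\mu^*(p'')-\psi_\mu^*(p')\\
&\le\delta\ip pr+\frac\delta t\Big(\ip{p'-p}{q_1+tr}+\psi_\mu^*(p)-\psi_\mu^*(p')\Big).
\end{align*}
The last bracket is nonpositive by the choice of $p$. We bound $f_{p''}$ by $f$ and take the supremum over~$p'$.
\end{proof}

On the whole space, this lemma immediately gives~\cite[Theorem~1.1]{CM26}.

\begin{proposition}[The finite-dimensional formula]\label{p.finite}
Let $\psi_1,\psi_2:\R^d\to\R$ be Lipschitz with constants $L_1,L_2$, and let $\psi_1$ be convex, with conjugate $\psi_1^*$. In
\[
F(t,x_1,x_2):=\sup_{p\in\R^d}\{p\cdot x_1+\psi_2(x_2+tp)-\psi_1^*(p)\},
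\]
the supremum is attained in $\{|p|\le L_1\}$. The function $F$ is Lipschitz in $t$, $x_1$ and $x_2$, with constants $L_1L_2$, $L_1$ and $L_2$. It is the unique Lipschitz viscosity solution of $\partial_tF=\nabla_{x_1}F\cdot\nabla_{x_2}F$ with initial condition $\psi_1(x_1)+\psi_2(x_2)$.
\end{proposition}

\begin{proof}
The function $\psi_1^*$ is lower semicontinuous, it is infinite outside $\{|p|\le L_1\}$, and $\psi_1^{**}=\psi_1$. This gives the attainment, the Lipschitz bounds, and the initial condition. Lemma~\ref{l.two} holds with the same proof, with $\R^d$ in place of the sets of paths. Let $(\tau,a,b)$ be the differential of a test function $\phi$. At a local maximum of $F-\phi$, part (i) gives $a=p$ and $\tau\le p\cdot b=a\cdot b$. At a local minimum, part (ii) with $r=b$ gives $-\tau+a\cdot b+b\cdot p\le p\cdot b$, that is, $\tau\ge a\cdot b$. Uniqueness is classical; see~\cite[Corollary~3.7]{DM}.
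\end{proof}

\subsection{End of the proof of Theorem~\ref{t.main}}

On the space of paths, the derivative $b$ of a test function need not belong to $\cQ_2$, so we cannot take $r=b$. We use instead its projection $b^+$ onto the closed convex cone $\cQ_2\subseteq L^2$. The next lemma records standard properties of this isotonic regression.

\begin{lemma}\label{l.proj}
Let $b\in L^2$. Then $b^+\succeq b$. Moreover, for every $e\in\cQ_2$, there is $e'\in\cQ_2$ such that $e'\preceq e$ and $\ip b{e'}=\ip{b^+}e$.
\end{lemma}

\begin{proof}
We have $\ip{b-b^+}{y-b^+}\le0$ for every $y\in\cQ_2$. Taking $y=b^++e$ shows that $b^+\succeq b$. If $\zeta$ is a Lipschitz function with $\zeta(0)=0$, we can take $y=b^+\pm\delta\zeta(b^+)$ for small $\delta>0$, and we get $\ip{b-b^+}{\zeta(b^+)}=0$. By density, $b-b^+$ is orthogonal to every square-integrable function of $b^+$ that vanishes on $\{b^+=0\}$.

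Define $e'$ from $e$ by replacing it with $0$ on $\{b^+=0\}$, and with its average on each other maximal interval of constancy of $b^+$. Then $e'\in\cQ_2$, and $e'\preceq e$ by Chebyshev's inequality on each interval. Since $e'$ is a function of $b^+$ that vanishes on $\{b^+=0\}$, we have $\ip b{e'}=\ip{b^+}{e'}=\ip{b^+}e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The convergence was proved in Section~\ref{s.limit}. The function $f$ is Lipschitz by~\eqref{e.flip}, and it has the right initial condition. In view of (V2), it remains to check the two viscosity inequalities. Let $\phi$ be a test function with differential $(\tau,a,b)$ at $(t,q)$.

\step{Step 1: The subsolution inequality.}
Suppose that $f-\phi$ has a local maximum at $(t,q)$, and let $p\in K$ attain the supremum in~\eqref{e.f}. Lemma~\ref{l.two}(i) with $\delta=0$ gives $a\succeq p$, and with $e=0$ it gives $\tau\le\ip pb$. Let $a',b'\in\cQ_2$ satisfy $a'\succeq a$ and $b'\succeq b$. By (V1), the monotonicity of $\sH$, and~\eqref{e.xi},
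\[
\int_0^1\bar\xi(a',b')=\sH(a',b')\ge\sH(p,b')=\int_0^1\bar\xi(p,b')\ge\ip p{b'}\ge\ip pb\ge\tau .
\]
Hence $\sH(a,b)\ge\tau$.

\step{Step 2: The supersolution inequality.}
Suppose that $f-\phi$ has a local minimum at $(t,q)$. By~\eqref{e.flip}, we have $\ip a{e'}\le\int_0^1e'$ for every $e'\in\cQ_2$. Lemma~\ref{l.proj} then gives $\ip{a^+}e\le\int_0^1e$ for every $e\in\cQ_2$. Taking $e=\one_{[s,1)}$ shows that $a^+\le1$. In the same way, $b^+\le\lambda$.

Let $r:=b^+$, and let $p$ be as in Lemma~\ref{l.two}(ii). By Lemma~\ref{l.proj}, there are $r'\preceq r$ and $p'\preceq p$ in $\cQ_2$ such that $\ip a{r'}=\ip{a^+}{b^+}$ and $\ip b{p'}=\ip{b^+}p$. Since $f$ is increasing for $\preceq$, we have for small $\delta>0$ that
\[
\phi(t-\delta,q_1+\delta r',q_2+\delta p')-\phi(t,q)\le f(t-\delta,q_1+\delta r,q_2+\delta p)-f(t,q)\le\delta\ip p{b^+}.
\]
We divide by $\delta$ and let $\delta\to0$. The terms $\ip p{b^+}$ cancel, and we obtain
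\[
\tau\ge\ip{a^+}{b^+}=\int_0^1\bar\xi(a^+,b^+)\ge\sH(a,b).\qedhere
\]
\end{proof}

\end{document}
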